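\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Minimal hyperspace actions in all dimensions]{Minimal hyperspace actions in all dimensions and the minimal spaces of homeomorphism groups of h-homogeneous spaces}
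\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite h-homogeneous zero-dimensional compact Hausdorff space and let $G=\Homeo(X)$. Glasner and Gutman listed the minimal subspaces of the $G$-space $\Exp(\Exp(X))$. We determine the minimal subspaces of $\Exp(\Exp(X)^n)$ for every $n$, and we solve their problem of classifying the hereditary stable patterns of every dimension. We also determine all minimal $G$-spaces up to isomorphism. They are the one-point space, $X$, and two infinite sequences of quotients of the space of maximal chains, and each of them embeds in $\Exp(\Exp(X))$. The spaces covered include the Cantor set, the cubes $\{0,1\}^\kappa$ and the corona $\beta\omega\setminus\omega$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperspace actions}

A $G$-space is a nonempty compact Hausdorff space with a continuous action of the topological group $G$. It is \textbf{minimal} if every orbit is dense, and \textbf{proximal} if every orbit closure in its square meets the diagonal. A \textbf{homomorphism} is a continuous equivariant map. For a compact Hausdorff space $K$ we write $\Exp(K)$ for the space of its nonempty closed subsets, with the Vietoris topology.

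Let $X$ be compact Hausdorff and give $G=\Homeo(X)$ the compact-open topology. The actions of $G$ on
\[
E_n=\Exp\bigl(\Exp(X)^n\bigr),\qquad n=1,2,\dots,
\]
are the \textbf{hyperspace actions}. Uspenskij \cite{U09} proved that the universal minimal $G$-space embeds in a product of minimal subspaces of the spaces $E_n$. This raises the problem of finding those subspaces.

\subsection{H-homogeneous spaces}

A zero-dimensional compact Hausdorff space is \textbf{h-homogeneous} if it is homeomorphic to each of its nonempty clopen subsets. Examples are $\{0,1\}^\kappa$ for infinite $\kappa$ and $\beta\omega\setminus\omega$. \emph{From now on $X$ is an infinite h-homogeneous space and $G=\Homeo(X)$.}

A \textbf{partition} is a finite sequence $\alpha=(A_1,\dots,A_m)$ of disjoint nonempty clopen sets, its \textbf{atoms}, with union $X$. All atoms are homeomorphic to $X$. Hence $X$ has no isolated points, and $G$ is transitive on the partitions of each given size. We write $\N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$.

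\subsection{The space of maximal chains}

The maximal chains of $(\Exp(X),\subseteq)$ form a closed invariant set $\Phi\subseteq E_1$, introduced in \cite{U00}. The least member of $c\in\Phi$ is a singleton $\{r(c)\}$, and $r(c)$ is the \textbf{root} of $c$. A partition $(A_1,\dots,A_m)$ is \textbf{$c$-ordered} if for each $i<m$ some member of $c$ meets $A_i$ and misses $A_{i+1}$. Every partition has exactly one $c$-ordered rearrangement.

We use the following theorem of Glasner and Gutman. Its proof rests on the dual Ramsey theorem, and for the Cantor set it is due to Glasner and Weiss \cite{GW03}.

\begin{thm}[\cite{GG12}]\label{thm:universal}
The $G$-space $\Phi$ is minimal and proximal, and every minimal $G$-space is a homomorphic image of $\Phi$.
\end{thm}

\subsection{Words and schemes}

Fix $n$. A \textbf{letter} is a subset of $[n]$, possibly empty, and $\Lambda$ is the set of letters. A tuple $\F=(F_1,\dots,F_n)\in\Exp(X)^n$ and a partition $\alpha=(A_1,\dots,A_m)$ determine the word
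\[
w(\alpha,\F)=w_1\cdots w_m,\qquad w_i=\{t\in[n]:F_t\cap A_i\ne\emptyset\}.
\]
This word is \textbf{full}, meaning that the union of its letters is $[n]$.

For a surjection $f:[m']\to[m]$, call $\min f^{-1}(i)$ the \textbf{leader} of $i$, and call $f$ \textbf{rigid} if the leaders increase with $i$. For a word $v$ of length $m'$, let $f_*v$ be the word of length $m$ with
\[
(f_*v)_i=\bigcup_{f(p)=i}v_p .
\]
When $f$ is rigid we call $f_*v$ a \textbf{merge} of $v$.

For $B\subseteq\Lambda$, let $B^*$ be the set of words over $B$, including the empty word. Let $\up B$ be the set of letters that contain a member of $B$.

\begin{defn}\label{def:scheme}
A \textbf{scheme} of length $k\ge1$ is an expression
\[
P=a_1B_1^*\,a_2B_2^*\cdots a_kB_k^*,\qquad a_j\in\Lambda,\quad B_j\subseteq\Lambda,
\]
such that:
\begin{enumerate}
\item[(S1)] $a_1\cup\dots\cup a_k=[n]$;
\item[(S2)] each member of $B_j$ is contained in one of $a_1,\dots,a_j$;
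\item[(S3)] $a_j\in\up B_j$ for all $j$, and $\up B_1\subseteq\up B_2\subseteq\dots\subseteq\up B_k$.
\end{enumerate}
We also write $P$ for the set of words $a_1u_1\cdots a_ku_k$ with $u_j\in B_j^*$, and we call $u_j$ the $j$th \textbf{block} of such a word. The set of all merges of words in $P$ is denoted by $L(P)$.

For $\e\in\N^k$, repeating the factors gives another scheme
\[
P^{\e}=(a_1B_1^*)^{e_1}\cdots(a_kB_k^*)^{e_k}.
\]
The schemes $P^\e$ with $k\le\kappa_n:=3\cdot2^n(2^n+1)$ are called \textbf{standard}.
\end{defn}

For each $n$, then, the standard schemes form finitely many families, each with finitely many integer parameters. For a set $L$ of full words and $c\in\Phi$ put
\begin{gather*}
\xi_L(c)=\{\F\in\Exp(X)^n: w(\alpha,\F)\in L\text{ for every $c$-ordered }\alpha\},\\
M_L=\{\xi_L(c):c\in\Phi\}.
\end{gather*}
For example, take $n=2$, $a=\{1\}$, $b=\{2\}$ and $P=(a\cup b)\{a,b\}^*\,\emptyset\{\emptyset\}^*$. Then $\xi_{L(P)}(c)$ is the set of pairs $(F_1,F_2)$ with $r(c)\in F_1\cap F_2$ and $F_1\cup F_2\in c$.

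\subsection{The main theorems}

The main theorem of \cite{GG13} lists the minimal subspaces of $E_1$ in eighteen families. The case $n\ge2$ was left open there. Our first result covers all $n$. The preorder $\preceq$ in its statement is a finite combinatorial condition on a pair of schemes, given in Definition \ref{def:order}.

\begin{thmA}
Let $n\ge1$.
\begin{enumerate}
\item The minimal subspaces of $E_n$ are exactly the spaces
\[
M(P_1,\dots,P_s):=M_{L(P_1)\cup\dots\cup L(P_s)},
\]
where $s\ge1$ and $P_1,\dots,P_s$ are standard schemes.
\item $M(P_1,\dots,P_s)=M(Q_1,\dots,Q_t)$ if and only if every $P_i$ is $\preceq$ some $Q_j$ and every $Q_j$ is $\preceq$ some $P_i$.
\end{enumerate}
Thus the minimal subspaces of $E_n$ correspond bijectively to the nonempty finite antichains of the partial order induced by $\preceq$. In particular there are only countably many.
\end{thmA}

Our second result is not restricted to hyperspaces. For $p\in\N$ consider the following subsets of $E_1$:
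\begin{align*}
\Phi_p&=\bigl\{\,c\cup\{F\in\Exp(X):|F|<p\}\ :\ c\in\Phi\,\bigr\},\\
\Phi'_p&=\bigl\{\,c\cup\{F\in\Exp(X):r(c)\in F,\ |F|<p\}\ :\ c\in\Phi\,\bigr\}.
\end{align*}
Note that $\Phi_1=\Phi_1'=\Phi_2'=\Phi$.

\begin{thmB}
Every minimal $G$-space is isomorphic to exactly one of the following minimal $G$-spaces:
\begin{enumerate}
\item the one-point space;
\item $X$;
\item $\Phi_p$, $p\ge1$;
\item $\Phi'_p$, $p\ge3$.
\end{enumerate}
In particular, every minimal $G$-space is zero-dimensional and embeds in $\Exp(\Exp(X))$.
\end{thmB}

Proposition \ref{prop:type} determines which of these spaces a given $M_L$ is isomorphic to. Theorem \ref{thm:hereditary} classifies the hereditary stable patterns, as asked in \cite[Problem 5.1]{GG13}. Proposition \ref{prop:sharp} shows that the countability in Theorem A fails for $\Exp(\Exp(X^2))$ and for $\Exp(\Exp(\Exp(X)))$.

For $n=1$, Theorem A gives back the eighteen families of \cite{GG13}. However, the last theorem of Section 4 of that paper asserts that all these spaces are isomorphic to a point, $X$ or $\Phi$. Theorem B corrects this assertion: $\Phi_p$ and $\Phi_p'$ are items (5) and (12) of their list with $j=p-1$.

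We compare Theorem B with some earlier work. The minimal symbolic $G$-spaces were described in \cite{GW03,GG12} as images of $\Phi$ under maps given by finite tables. For the infinite symmetric group, a description of that kind is in \cite{GW02}, and the minimal spaces are the subject of Tsankov's lecture \cite{T12}. Groups permuting the first and last few places of a finite linear order occur in Frasnay's work \cite{F65}, and they suggested the relations used in Section \ref{sec:factors}. As for Theorem A, the passage from minimal subspaces to stable patterns is the idea of \cite{GG13}. The form of our schemes is modelled on the products used to describe languages closed under subwords, as in \cite{ACBJ}.

\section{Patterns}

This section is purely combinatorial, and $n$ is fixed throughout.

\subsection{Patterns and languages}

An \textbf{$m_n$-pattern} is a nonempty set of full words of length $m$. This agrees with \cite{GG13} once a word $w$ is identified with the vector of nonempty sets $(\{i:t\in w_i\})_{t\in[n]}$. Rigid surjections correspond to the naturally ordered partitions of that paper, and $f_*$ to taking the induced pattern.

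Rigid surjections are closed under composition, and $(fh)_*=f_*h_*$. Every rigid surjection is a composition of \textbf{elementary} ones. These act, for some $i<j$, by replacing $v_i$ with $v_i\cup v_j$ and removing $v_j$. In particular:
\begin{equation}\label{eq:delete}
\text{deleting a letter that is contained in an earlier letter is a merge.}
\end{equation}

\begin{defn}
Let $L$ be a nonempty set of full words, and let $L_m$ be the set of its words of length $m$. We call $L$ a \textbf{stable language} if $f_*(L_{m'})=L_m$ for every rigid surjection $f:[m']\to[m]$.

We say that $L$ has the \textbf{insertion property} if for all $w\in L_m$ and $1\le i\le j\le m$ there is a letter $b\subseteq w_i$ with $w_1\cdots w_j\,b\,w_{j+1}\cdots w_m\in L$.
\end{defn}

A stable language is closed under merges, and a union of stable languages is stable.

\begin{lem}\label{lem:insertion}
Every stable language has the insertion property. Conversely, if a nonempty set $K$ of full words has the insertion property, then the set $L$ of merges of its words is stable.
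\end{lem}

\begin{proof}
Let $L$ be stable and let $w,i,j$ be given. Let $f:[m+n+1]\to[m]$ send $j+1,\dots,j+n+1$ to $i$, and let it be the increasing bijection on the other positions. It is rigid, so $w=f_*v$ for some $v\in L$. Then
\[
w_i=v_i\cup v_{j+1}\cup\dots\cup v_{j+n+1}.
\]
Since $|w_i|\le n$, one of the last $n+1$ terms, say $b$, can be omitted without changing the union. Merging the other $n$ terms into position $i$ gives the required word.

For the converse, let $w=f_*v$ with $v\in K$ and $f$ rigid. Let $i'\le j'$ be the leaders of $i\le j$. Insert a letter $b\subseteq v_{i'}\subseteq w_i$ after position $j'$ of $v$, staying in $K$. Merge the old positions as before and leave the new one alone. The result is $w$ with $b$ inserted after position $j$. So $L$ has the insertion property, which gives $f_*(L_{m+1})=L_m$ for every elementary $f$. Stability follows by composition.
\end{proof}

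\subsection{The standard schemes}

\begin{lem}\label{lem:schemestable}
For every scheme $P$ the language $L(P)$ is stable.
\end{lem}

\begin{proof}
Let $v=a_1u_1\cdots a_ku_k\in P$ and $i\le j$, and suppose that position $j$ lies in $a_tu_t$. By (S3), $v_i$ contains some $b\in B_t$. Inserting $b$ after position $j$ gives a word of $P$. Now apply Lemma \ref{lem:insertion}.
\end{proof}

\begin{lem}\label{lem:standard}
For every scheme $P$ there is a standard scheme $Q$ with $L(Q)=L(P)$.
\end{lem}

\begin{proof}
Let $P=a_1B_1^*\cdots a_kB_k^*$ and put
\[
S_j=\{a_1,\dots,a_j\},\qquad U_j=\up B_j,\qquad T_j=B_j\cup\dots\cup B_k .
\]
These are three monotone sequences of nonempty subsets of $\Lambda$. So $[k]$ splits into at most $3\cdot2^n$ intervals on which all three are constant. Let $[s,t]$ be one of them and put $B=B_s\cup\dots\cup B_t$. We make two changes to $P$. Neither alters any $S_j$, $U_j$ or $T_j$, and both preserve (S1)--(S3).

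First, replace each of $B_s,\dots,B_t$ by $B$. This gives a scheme $P'\supseteq P$. Take a word of $P'$ and a letter $b$ in its $j$th block, where $s\le j\le t$. Since $b\in U_j$, it contains some $b'\in B_j$. Since $b\in T_s=T_t$, it belongs to $B_i$ for some $i\ge t$. Replace this occurrence of $b$ by $b'$, and append $b$ to the end of the $i$th block. Doing this for all the original letters of blocks $s,\dots,t$ gives a word of $P$. Merging each appended letter into the position it came from restores the given word. Hence $L(P')=L(P)$.

Second, permute $a_{s+1},\dots,a_t$ in $P'$ in any way, obtaining $P''$. Take a word of $P''$, and write its segment from $a_s$ to the end of block $t$ as $a_sz$. Each permuted letter lies in $U_s=\up B$. Replacing each of them by a member of $B$ that it contains turns $z$ into a word $z'\in B^*$. Substituting $a_sz'a_{s+1}\cdots a_t$ for $a_sz$ gives a word of $P'$. Merging $a_{s+1},\dots,a_t$ into their former positions restores the given word. So $L(P'')\subseteq L(P')$, and equality holds by symmetry.

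Choose the permutation so that equal letters are adjacent. The interval then consists of at most $2^n+1$ runs of identical factors $aB^*$. After treating all the intervals we have at most $\kappa_n$ runs. Keeping one factor from each run gives a scheme, so the result is standard.
\end{proof}

\subsection{Stable languages}

For $B\subseteq\Lambda$ let $\bar B$ be the word listing the members of $B$ in some fixed order. For an expression $P=a_1B_1^*\cdots a_kB_k^*$ put
\[
v_N(P)=a_1\bar B_1^{\,N}\cdots a_k\bar B_k^{\,N}.
\]
If $P$ satisfies (S2), then by \eqref{eq:delete} deleting letters from the blocks of a word of $P$ is a merge.

\begin{lem}\label{lem:cover}
If $L$ is stable and $w\in L$, then $w\in P\subseteq L$ for some scheme $P$.
\end{lem}

\begin{proof}
Let $w=w_1\cdots w_m$. Consider the tuples $(B_1,\dots,B_m)$ of possibly empty sets of letters such that $P=w_1B_1^*\cdots w_mB_m^*$ satisfies (S2) and $P\subseteq L$. The tuple of empty sets is one of them. Choose one that is maximal under coordinatewise inclusion, and put $B_0=\emptyset$. Condition (S1) holds because $w$ is full. For (S3) we must show that every $x\in\{w_j\}\cup B_{j-1}$ contains a member of $B_j$.

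In the word $v_{2^nN}(P)\in L$, the letter $x$ occurs before the $j$th block. By Lemma \ref{lem:insertion} we can insert a letter contained in $x$ after each of the $2^nN$ (possibly empty) copies of $\bar B_j$, staying in $L$. Some letter $b\subseteq x$ is inserted at least $N$ times. By \eqref{eq:delete}, $L$ contains the word obtained from $v_N(P)$ by changing its $j$th block to $(\bar B_jb)^N$.

One letter $b$ does this for infinitely many $N$. Replace $B_j$ by $B_j\cup\{b\}$. The new expression satisfies (S2). Each of its words is obtained from one of the words just found by deleting letters from blocks, so it belongs to $L$. By maximality, $b\in B_j$.
\end{proof}

\begin{thm}\label{thm:stable}
The stable languages are exactly the sets $L(P_1)\cup\dots\cup L(P_s)$, where $s\ge1$ and the $P_i$ are standard schemes.
\end{thm}

\begin{proof}
These sets are stable by Lemma \ref{lem:schemestable}. Conversely, let $L$ be stable. For each of the finitely many schemes $P$ of length $k\le\kappa_n$, put
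\[
D_P=\{\e\in\N^k:L(P^\e)\subseteq L\}.
\]
By Lemmas \ref{lem:cover} and \ref{lem:standard}, $L=\bigcup_P\bigcup_{\e\in D_P}L(P^\e)$.

By \eqref{eq:delete}, $L(P^\e)$ increases with $\e$, so $D_P$ is downward closed. By Dickson's lemma \cite{D13}, its complement has finitely many minimal elements. Hence $D_P$ is a finite union of boxes $I_1\times\dots\times I_k$, where each $I_j$ is either $\N$ or some $[e_j]$.

Given such a box, form $Q$ from $P$ as follows. Replace $a_jB_j^*$ by $(a_jB_j^*)^{e_j}$ if $I_j=[e_j]$, and by
\[
a_j(B_j\cup\{a_j\})^*=\bigcup_{e\ge1}(a_jB_j^*)^e
\]
if $I_j=\N$. Since $\up(B_j\cup\{a_j\})=\up B_j$, the expression $Q$ is a standard scheme. Moreover $L(Q)$ is the union of the languages $L(P^\e)$ over the box. Thus finitely many standard schemes suffice.
\end{proof}

\subsection{Comparison of schemes}

Number the $2k$ \textbf{parts} of a scheme $P=a_1B_1^*\cdots a_kB_k^*$ by putting $P(2j-1)=\{a_j\}$ and $P(2j)=B_j$. Once a word of $P$ is written as $a_1u_1\cdots a_ku_k$, each of its positions belongs to one part, and each odd part has exactly one position.

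\begin{defn}\label{def:order}
Let $P$ and $Q$ be schemes of lengths $k$ and $l$. We write $P\preceq Q$ if there are a nondecreasing map $\varphi:[2k]\to[2l]$, and a map $\theta$ from the odd elements of $[2l]$ to the odd elements of $[2k]$, such that:
\begin{enumerate}
\item[(C1)] $\varphi(\theta(t))\le t$ for all odd $t$, and $\theta(\varphi(i))=i$ whenever $\varphi(i)$ is odd;
\item[(C2)] every letter in $P(i)$ is the union of one letter from $Q(\varphi(i))$, the letters of all the $Q(t)$ with $\theta(t)=i$, and any number of letters from even parts $Q(t)$ with $t\ge\varphi(i)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:order}
Let $P,Q$ be schemes and let $l$ be the length of $Q$. The following are equivalent:
\begin{enumerate}
\item $L(P)\subseteq L(Q)$;
\item $v_N(P)\in L(Q)$ for some $N\ge3l$;
\item $P\preceq Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2).

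Assume (2), and write $v_N(P)=f_*v$ with $v\in Q$ and $f$ rigid. For a position $p$ of $v_N(P)$, let $\psi(p)\in[2l]$ be the part containing the leader of $p$. The map $\psi$ is nondecreasing. Fix $j$ and consider the $N$ copies of $\bar B_j$ in the $j$th block. On at most $2l-1$ of them $\psi$ is nonconstant. At most $l$ of them contain the $f$-image of the position of an odd part of $v$. Keep one copy with neither defect. Delete the other copies by merging each of their letters into one of $a_1,\dots,a_j$ that contains it.

Doing this for all $j$ gives $v_1(P)=h_*v$ with $h$ rigid, and the surviving positions keep their leaders. So the leaders of the positions in part $i$ of $v_1(P)$ all lie in one part $\varphi(i)$ of $v$. Also, $h$ sends the position of each odd part $t$ to the position of an odd part $\theta(t)$. Condition (C1) holds because a leader is the least element of its fibre. Condition (C2) is the equation $v_1(P)=h_*v$ read one fibre at a time. This proves (3).

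Assume (3), and let $w\in P$. For each position $p$ of $w$, lying in part $i$ say, write $w_p$ as a union as in (C2). Label the terms of this union by $p$, and assign each to the part of $Q$ from which it was taken. Call the first term, taken from $Q(\varphi(i))$, the \emph{head}. If $\varphi(i)$ is odd, the head is also one of the terms with $\theta(t)=i$, and we list it only once.

By (C1), every odd part of $Q$ receives exactly one term, and no term goes to an earlier part than its head. In each even part, write the heads first, in increasing order of label, and then the other terms. This produces a word $v\in Q$. Each head is the first term with its label, and the heads occur in increasing order of label because $\varphi$ is nondecreasing. So the labelling is a rigid surjection $f$ with $f_*v=w$. Thus $P\subseteq L(Q)$, which gives (1).
\end{proof}

\begin{cor}\label{cor:union}
The relation $\preceq$ is a preorder. Moreover, $L(P)\subseteq L(Q_1)\cup\dots\cup L(Q_t)$ if and only if $P\preceq Q_j$ for some $j$.
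\end{cor}

\begin{proof}
Apply Proposition \ref{prop:order}, using a word $v_N(P)$ with $N$ at least three times the length of each $Q_j$.
\end{proof}

\subsection{Hereditary patterns}

We recall two definitions from \cite{GG13}. An $m_n$-pattern $\Pcal$ is \textbf{$m$-stable} if, for each $k\le m$, the pattern $f_*\Pcal$ is the same for all rigid $f:[m]\to[k]$. Such a pattern is \textbf{hereditary} if for every $m'>m$ there is an $m'$-stable $m'_n$-pattern $\Qcal$ with $f_*\Qcal=\Pcal$ for all rigid $f:[m']\to[m]$.

\begin{thm}\label{thm:hereditary}
For all $m,n\ge1$, the hereditary $m$-stable $m_n$-patterns are exactly the nonempty unions of the finitely many patterns $L(P^\e)_m$, where $P$ is a scheme of length $k\le\kappa_n$ and $\e\in[m(n+1)]^k$.
\end{thm}

\begin{proof}
If $L$ is a stable language, then $L_m$ is $m$-stable and hereditary by definition. Conversely, let $\Pcal$ be hereditary. A pattern $\Qcal$ as above gives a sequence $\Qcal_1,\dots,\Qcal_{m'}$, where $\Qcal_k=f_*\Qcal$ for any rigid $f:[m']\to[k]$. It satisfies $\Qcal_m=\Pcal$, and $h_*\Qcal_{k'}=\Qcal_k$ for all rigid $h:[k']\to[k]$. By K\H{o}nig's lemma there is an infinite sequence with these properties. Its union is a stable language $L$ with $L_m=\Pcal$.

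By Theorem \ref{thm:stable}, it remains to show that $L(P^\e)_m=L(P^{\e'})_m$, where $e'_j=\min(e_j,m(n+1))$. The inclusion $\supseteq$ holds since $\e'\le\e$. Let $w=f_*v$ have length $m$, with $v\in P^\e$ and $f$ rigid. In each fibre of $f$, mark the leader and at most $n$ other positions, so that the marked letters have the same union as the whole fibre. At most $m(n+1)$ positions are marked. Remove from $v$ segments $a_ju$, $u\in B_j^*$, that carry no mark, until the $j$th run has $e_j'$ segments for every $j$. The resulting word lies in $P^{\e'}$, and $w$ is still a merge of it.
\end{proof}

\section{The factors of the space of maximal chains}\label{sec:factors}

By Theorem \ref{thm:universal}, finding the minimal $G$-spaces amounts to finding the closed invariant equivalence relations on $\Phi$. We show that each of these is determined by identities that permute finitely many points placed at the start of a chain.

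\subsection{Induced orders}

We first recall some facts from \cite[Section 3]{GG12}. For $c\in\Phi$ and a nonempty clopen set $V$, let $c[V]$ be the least member of $c$ that meets $V$. It exists by compactness and maximality.

The set $c[V]\cap V$ is a single point, the \textbf{entry point} of $c$ into $V$. Indeed, for $x\in c[V]\cap V$, the closed set $(c[V]\setminus V)\cup\{x\}$ is comparable with all members of $c$. It therefore belongs to $c$, and so equals $c[V]$. For nonempty clopen $W\subseteq V$, it follows that $c[V]\subseteq c[W]$, with equality exactly when $W$ contains the entry point into $V$.

For disjoint $V$ and $W$, applying this to $V\cup W$ shows that $c[V]\neq c[W]$, and that $c[V\cup W]$ is the smaller of the two. A partition $\alpha$ is $c$-ordered exactly when $c[A_1]\subsetneq\dots\subsetneq c[A_m]$. For a surjection $f$, let $f_*\alpha$ be the partition with atoms $\bigcup_{f(p)=i}A_p$. If $\alpha$ is $c$-ordered, then $f_*\alpha$ is $c$-ordered if and only if $f$ is rigid.

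The sets $\U_\alpha=\{c\in\Phi:\alpha\text{ is $c$-ordered}\}$ form a clopen base of $\Phi$. In particular, a chain is determined by the orders it induces on partitions.

\begin{lem}\label{lem:unique}
If $M$ is a minimal $G$-space, there is exactly one homomorphism $\Phi\to M$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:universal}, one exists and $M$ is proximal. If $\psi,\psi'$ are two homomorphisms, then $\{(\psi(c),\psi'(c)):c\in\Phi\}$ is a minimal subspace of $M\times M$. It meets the diagonal, so it is contained in the diagonal.
\end{proof}

For $x\in X$ and $d\in\Phi$, extend $\{\{x\}\}\cup\{\{x\}\cup F:F\in d\}$ to a maximal chain. Any such extension orders each partition by moving the atom containing $x$ to the front of the $d$-order. The extension is therefore unique, and we denote it by $xd$.

The chain $x_1\cdots x_md=x_1(x_2(\cdots(x_md)))$ orders a partition as follows. The atoms containing $x_1,\dots,x_m$ come first, in order of first appearance, and the other atoms follow in the $d$-order. In particular, \emph{a point that has already occurred in $x_1\cdots x_m$ can be cancelled without changing the chain.}

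\subsection{Initial groups}

For $1\le p\le\infty$, let $\Gamma_p$ be the group of finitely supported permutations of $\N$ that fix every $i>p$. Let $\Gamma'_p$ be the stabilizer of $1$ in $\Gamma_p$. We call these the \textbf{initial groups}. The only coincidences among them are $\Gamma_1=\Gamma_1'=\Gamma_2'$.

For $\sigma\in\Gamma_m$ and $\alpha=(A_1,\dots,A_m)$, put $\alpha^\sigma=(A_{\sigma(1)},\dots,A_{\sigma(m)})$. A pair $(c,c')\in\U_\alpha\times\U_{\alpha^\sigma}$ is said to have \textbf{ratio} $\sigma$ at $\alpha$. For an initial group $\Gamma$, let $R_\Gamma$ be the set of pairs all of whose ratios belong to $\Gamma$. It is a closed invariant equivalence relation on $\Phi$.

\begin{lem}\label{lem:realize}
Let $\Gamma$ be an initial group and $\sigma\in\Gamma\cap\Gamma_m$. Then some pair in $R_\Gamma$ has ratio $\sigma$ at a partition of size $m$. Consequently, for initial groups $\Gamma,\Delta$, we have $R_\Gamma\subseteq R_\Delta$ if and only if $\Gamma\subseteq\Delta$.
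\end{lem}

\begin{proof}
Let $\Gamma$ be $\Gamma_p$ or $\Gamma_p'$, and put $k=\min(m,p)$. Take distinct points $x_1,\dots,x_k$ and any $d\in\Phi$, and consider the pair $(x_1\cdots x_kd,\ x_{\sigma(1)}\cdots x_{\sigma(k)}d)$. On any partition the two orders agree after the first $k$ places. They also agree in the first place if $\sigma(1)=1$. So the pair belongs to $R_\Gamma$. Its ratio at a suitably ordered partition of size $m$ separating the $x_i$ is $\sigma$.
\end{proof}

\subsection{Identities}

The next lemma is the main step. It turns information about one pair at one partition into an identity valid for all points and all chains. The successive removal of entry points is adapted from the proof of proximality in \cite{GG12}.

\begin{lem}\label{lem:key}
Let $R\subseteq\Phi\times\Phi$ be closed and invariant. Suppose that $(c,c')\in R$ has ratio $\sigma$ at $\alpha=(A_1,\dots,A_m)$. Then there is $l\in[m]$ such that
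\begin{equation}\label{eq:key}
\bigl(x_1\cdots x_md,\ x_{\sigma(1)}\cdots x_{\sigma(l)}d\bigr)\in R
\end{equation}
for all $d\in\Phi$ and all $x_1,\dots,x_m\in X$, distinct or not.
\end{lem}

\begin{proof}
Put $O_0=A_m$. Since $X$ has no isolated points, we can choose nonempty clopen sets $O_{k+1}\subseteq O_k$ that omit the entry points of both $c$ and $c'$ into $O_k$. Put $W_k=O_k\setminus O_{k+1}$ for $k\ge1$. These sets are disjoint, and $c[W_k]=c[O_k]$. Hence
\[
c[A_m]\subsetneq c[W_1]\subsetneq c[W_2]\subsetneq\cdots,
\]
and the same holds for $c'$. The number of indices $i$ with $c'[A_i]\subsetneq c'[W_k]$ lies in $[m]$ and is nondecreasing in $k$. After discarding finitely many $W_k$ and renumbering, it is a constant $l$.

Let $x_1,\dots,x_m$ and $d$ be given, and let $\beta=(V_1,\dots,V_s)$ be any $d$-ordered partition. Put $A_i'=A_i\setminus(W_1\cup\dots\cup W_s)$. This set contains the entry points of both chains into $A_i$. Therefore the partition
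\[
(A_1',\dots,A_m',W_1,\dots,W_s)
\]
is $c$-ordered, and its $c'$-ordered rearrangement is
\[
(A'_{\sigma(1)},\dots,A'_{\sigma(l)},W_1,\dots,W_s,A'_{\sigma(l+1)},\dots,A'_{\sigma(m)}).
\]
The sets $C_t=W_t\cup\bigcup\{A_i':x_i\in V_t\}$, $t\in[s]$, form a partition. Choose $g\in G$ with $gC_t=V_t$ for all $t$. The two lists above show that $gc$ orders the atoms of $\beta$ as $x_1\cdots x_md$ does, and that $gc'$ orders them as $x_{\sigma(1)}\cdots x_{\sigma(l)}d$ does. As $\beta$ was arbitrary, the pair in \eqref{eq:key} lies in the orbit closure of $(c,c')$.
\end{proof}

Now let $R$ be a closed invariant equivalence relation on $\Phi$, written $\sim$. Let $\Gamma(R)$ be the set of $\sigma\in\Gamma_\infty$ such that
\begin{equation}\label{eq:identity}
x_1\cdots x_md\sim x_{\sigma(1)}\cdots x_{\sigma(m)}d\qquad\text{for all }x_i\in X,\ d\in\Phi,
\end{equation}
where $m$ is any integer with $\sigma\in\Gamma_m$. The choice of $m$ does not matter. To increase it, replace $d$ by $x_{m+1}d$. To decrease it again, put $x_{m+1}=x_1$ and cancel. Since $\sim$ is an equivalence relation, $\Gamma(R)$ is a group.

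\begin{lem}\label{lem:initial}
$\Gamma(R)$ is an initial group.
\end{lem}

\begin{proof}
Suppose that $\sigma\in\Gamma(R)$ moves $1$. Putting $x_1=x$ and $x_i=y$ for $i>1$ in \eqref{eq:identity} gives $xyd\sim yxd$. So in this case $(1\,2)\in\Gamma(R)$.

We claim that if some $\sigma\in\Gamma(R)$ has largest moved point $p$, then $\Gamma_p'\subseteq\Gamma(R)$. We use induction on $p$, the case $p=2$ being trivial.

Let $p\ge3$. We first check that $\Gamma'_{p-1}\subseteq\Gamma(R)$. This is trivial for $p=3$. For $p\ge4$, choose distinct $i,j\in[p]\setminus\{p,\sigma(p)\}$. In \eqref{eq:identity} with $m=p$, put $x_i=x_j$ and cancel the repetition on each side. This leaves an identity of the same form in $p-1$ variables, in which the last variables on the two sides, $x_p$ and $x_{\sigma(p)}$, are different. So the induction hypothesis applies.

A point stabilizer in a finite symmetric group is a maximal subgroup. Hence if $\sigma(1)=1$, then $\Gamma'_{p-1}$ and $\sigma$ generate $\Gamma_p'$. If $\sigma(1)\ne1$, then $\Gamma(R)$ contains $\langle(1\,2),\Gamma'_{p-1}\rangle=\Gamma_{p-1}$, and therefore $\langle\Gamma_{p-1},\sigma\rangle=\Gamma_p$. This proves the claim.

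If $\Gamma(R)$ is nontrivial, let $p\le\infty$ be the supremum of the points it moves. By the claim, $\Gamma'_p\subseteq\Gamma(R)\subseteq\Gamma_p$. By the first paragraph, one of these inclusions is an equality.
\end{proof}

\subsection{The invariant equivalence relations}

\begin{thm}\label{thm:relations}
Every closed invariant equivalence relation $R$ on $\Phi$ equals $R_\Gamma$ for exactly one initial group $\Gamma$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:realize}. For existence put $\Gamma=\Gamma(R)$.

Let $(c,c')\in R_\Gamma$. Let $\alpha=(A_1,\dots,A_m)$ be any $c$-ordered partition and let $\sigma\in\Gamma$ be the ratio at $\alpha$. If $x_i\in A_i$, the two sides of \eqref{eq:identity} form a pair in $R\cap(\U_\alpha\times\U_{\alpha^\sigma})$. The sets $\U_\alpha\times\U_{\alpha^\sigma}$ form a neighbourhood base at $(c,c')$, and $R$ is closed. So $R_\Gamma\subseteq R$.

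Conversely, let $\sigma\in\Gamma_m$ be a ratio of a pair in $R$, and take $l$ from Lemma \ref{lem:key}. We must show that $\sigma\in\Gamma$. This is immediate if $l=m$, so assume $l<m$. Then the variable $x_{\sigma(m)}$ does not occur on the right in \eqref{eq:key}. Give it the value $y$, and give all the other variables the value $x$. If $\sigma(m)>1$, we obtain the identity
\begin{equation}\label{eq:collapse}
xyd\sim xd .
\end{equation}
If $\sigma(m)=1$, we obtain the identity $yxd\sim xd$. Using it twice gives $xyd=xyxd\sim yxd\sim xd$, so \eqref{eq:collapse} holds in this case too.

Iterating \eqref{eq:collapse} gives $x_1\cdots x_kd\sim x_1d$ for all $k$. If $\sigma(1)=1$, this proves \eqref{eq:identity}. If $\sigma(1)\ne1$, it reduces \eqref{eq:key} to $x_1d\sim x_{\sigma(1)}d$, and \eqref{eq:identity} again follows. Thus $R\subseteq R_\Gamma$.
\end{proof}

\begin{cor}\label{cor:factors}
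Every minimal $G$-space is isomorphic to $\Phi/R_\Gamma$ for exactly one initial group $\Gamma$. A homomorphism $\Phi/R_\Gamma\to\Phi/R_\Delta$ exists if and only if $\Gamma\subseteq\Delta$, and it is then unique.
\end{cor}

\begin{proof}
Every minimal $G$-space has this form by Theorems \ref{thm:universal} and \ref{thm:relations}. By Lemma \ref{lem:unique}, a homomorphism $\Phi/R_\Gamma\to\Phi/R_\Delta$ commutes with the quotient maps. So it is unique, and it exists exactly when $R_\Gamma\subseteq R_\Delta$. Now use Lemma \ref{lem:realize}.
\end{proof}

\section{The minimal subspaces of $\Exp(\Exp(X)^n)$}

\subsection{Induced patterns}

For $\xi\in E_n$ and a partition $\alpha$, the \textbf{induced pattern} is $\Pcal(\alpha,\xi)=\{w(\alpha,\F):\F\in\xi\}$. The fibres of the maps $w(\alpha,\cdot)$ form a clopen base of $\Exp(X)^n$. Consequently the maps $\Pcal(\alpha,\cdot)$ are locally constant, separate the points of $E_n$ and generate its topology (compare \cite[Section 4.4]{GG13}). One ordering of each partition suffices for this. For $g\in G$ and a surjection $f$ we have
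\begin{equation}\label{eq:transform}
\Pcal(g\alpha,g\xi)=\Pcal(\alpha,\xi),\qquad \Pcal(f_*\alpha,\xi)=f_*\Pcal(\alpha,\xi).
\end{equation}

\begin{lem}\label{lem:xi}
Let $L$ be a stable language. Then $\xi_L:\Phi\to E_n$ is a homomorphism, and
\begin{equation}\label{eq:pattern}
\Pcal(\alpha,\xi_L(c))=L_m\quad\text{for every $c$-ordered $\alpha$ of size $m$.}
\end{equation}
\end{lem}

\begin{proof}
The set $\xi_L(c)$ is closed, and the inclusion $\subseteq$ in \eqref{eq:pattern} holds by definition. Let $w\in L_m$. For a $c$-ordered refinement $\beta$ of $\alpha$, consider the closed set
\[
K_\beta=\{\F:w(\beta,\F)\in L,\ w(\alpha,\F)=w\}.
\]
Write $\alpha=f_*\beta$, where $f$ is rigid. By stability, $w=f_*v$ for some $v\in L$. Since $v$ is full, it equals $w(\beta,\F)$ for a tuple $\F$ of unions of atoms of $\beta$. So $K_\beta\ne\emptyset$.

The sets $K_\beta$ decrease as $\beta$ is refined, because $L$ is closed under merges. By compactness they have a common point. It lies in $\xi_L(c)$ and has word $w$ at $\alpha$. This proves \eqref{eq:pattern}, which in turn gives continuity. Equivariance is clear.
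\end{proof}

\begin{lem}\label{lem:hom}
Every homomorphism $\psi:\Phi\to E_n$ equals $\xi_L$ for some stable language $L$.
\end{lem}

\begin{proof}
We show that the pattern $\Pcal=\Pcal(\alpha,\psi(c))$, for $c$-ordered $\alpha$ of size $m$, depends only on $m$. By continuity, there is a $c$-ordered refinement $\beta$ of $\alpha$ such that $\Pcal(\alpha,\psi(\cdot))$ is constant on $\U_\beta$. Write $\alpha=f_*\beta$. By \eqref{eq:transform} and the transitivity of $G$ on partitions,
\[
\Pcal(f_*\gamma,\psi(d))=\Pcal
\]
for every $d\in\Phi$ and every $d$-ordered $\gamma$ of the same size as $\beta$. A second pair $(\alpha',c')$ with $\alpha'$ of size $m$ gives a pattern $\Pcal'$ and a rigid surjection $f'$ in the same way.

Write $f$ and $f'$ as their sequences of values,
\[
f=1\,u_1\,2\,u_2\cdots m\,u_m,\qquad f'=1\,u'_1\,2\,u'_2\cdots m\,u'_m,
\]
where $u_i$ and $u_i'$ are words over $[i]$. Let $f''=1\,u_1u_1'\cdots m\,u_mu_m'$. Define $h$ on the positions of $f''$ as follows. A position coming from $f$ is sent to the corresponding position of $f$. A position in some $u_i'$ with value $j$ is sent to $\min f^{-1}(j)$. Then $h$ is rigid and $fh=f''$. Symmetrically, $f'h'=f''$ for a rigid $h'$. Take any $d$ and a $d$-ordered partition $\delta$ whose size is the length of $f''$. Using $h_*\delta$ and $h'_*\delta$ for $\gamma$, we get $\Pcal=\Pcal(f''_*\delta,\psi(d))=\Pcal'$.

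Call this common pattern $L_m$. By \eqref{eq:transform}, $L=\bigcup_mL_m$ is stable. By \eqref{eq:pattern}, $\psi(c)$ and $\xi_L(c)$ induce the same pattern on every $c$-ordered partition, so they are equal.
\end{proof}

\subsection{The first main theorem}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:universal}, the minimal subspaces of $E_n$ are the images of the homomorphisms $\Phi\to E_n$. By Lemmas \ref{lem:xi} and \ref{lem:hom}, these images are the spaces $M_L$ with $L$ stable. Part (1) now follows from Theorem \ref{thm:stable}.

If $M_L=M_{L'}$ for stable $L$ and $L'$, then $\xi_L=\xi_{L'}$ by Lemma \ref{lem:unique}, and so $L=L'$ by \eqref{eq:pattern}. Part (2) now follows from Corollary \ref{cor:union}. The antichain attached to $M(P_1,\dots,P_s)$ consists of the classes of the $\preceq$-maximal schemes among the $P_i$.
\end{proof}

\begin{rem}
Already for $n=2$, the number $s$ cannot be bounded. With $a=\{1\}$ and $b=\{2\}$, the scheme $\emptyset\{\emptyset\}^*(a\{\emptyset\}^*)^i(b\{\emptyset\}^*)^j$ gives the fixed point $\{(F_1,F_2):|F_1|\le i,\ |F_2|\le j\}$ of $E_2$. So the fixed point $\{(F_1,F_2):|F_1|+|F_2|\le N\}$ corresponds to an antichain of size $N-1$.
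\end{rem}

Say that an initial group $\Delta$ \textbf{preserves} $L$ if $w_{\sigma(1)}\cdots w_{\sigma(m)}\in L$ for all $m$, all $w\in L_m$ and all $\sigma\in\Delta\cap\Gamma_m$.

\begin{prop}\label{prop:type}
For every stable language $L$ there is a largest initial group $\Gamma$ preserving $L$, and $M_L\cong\Phi/R_\Gamma$.
\end{prop}

\begin{proof}
Suppose that $(c,c')$ has ratio $\sigma$ at a partition $\alpha$ of size $m$. By \eqref{eq:pattern}, the patterns of $\xi_L(c)$ and $\xi_L(c')$ at $\alpha^\sigma$ are $\{w_{\sigma(1)}\cdots w_{\sigma(m)}:w\in L_m\}$ and $L_m$. Together with Lemma \ref{lem:realize}, this shows that $\Delta$ preserves $L$ if and only if
\[
R_\Delta\subseteq\{(c,c'):\xi_L(c)=\xi_L(c')\}.
\]
By Theorem \ref{thm:relations}, the right side is $R_\Gamma$ for some $\Gamma$. The inclusion then holds exactly when $\Delta\subseteq\Gamma$.
\end{proof}

\subsection{The case $n=1$ and the second main theorem}

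Let $n=1$, and write $0$ and $1$ for the letters $\emptyset$ and $\{1\}$. Consider the following languages of full words. Here $0\le q<\infty$ and $1\le j\le\infty$, and $j=\infty$ imposes no bound.
\begin{center}
\small
\begin{tabular}{|c|l|l|}
\hline
$L$ & words of $L$ & $\xi_L(c)$\\
\hline
$\mathsf T$ & no zeros & $\{X\}$\\
$\mathsf A_j$ & at most $j$ ones & $\{F:|F|\le j\}$\\
$\mathsf A^1_j$ & first letter $1$, at most $j$ ones & $\{F:r(c)\in F,\ |F|\le j\}$\\
$\mathsf C_q$ & first letter $1$, at most $q$ ones after the first $0$ & $\{F\cup Z:F\in c,\ |Z|\le q\}$\\
\hline
\end{tabular}
\end{center}

These are exactly the languages $L(P)$. Indeed, if some $B_i$ is $\{0,1\}$, then $L(P)$ is $\mathsf A_\infty$ or $\mathsf A^1_\infty$ according as $a_1$ is $0$ or $1$. Otherwise (S3) forces
\[
P=(1\{1\}^*)^s\,a_{s+1}\{0\}^*\cdots a_k\{0\}^*,\qquad 0\le s\le k .
\]
For $s=k$ we get $\mathsf T$. For $s=0$ we get $\mathsf A_j$ or $\mathsf A_j^1$ according as $a_1$ is $0$ or $1$, where $j$ counts the ones among $a_1,\dots,a_k$. For $0<s<k$ we get $\mathsf C_q$, where $q$ counts the ones among $a_{s+2},\dots,a_k$.

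The last column is correct because the closed sets shown there satisfy \eqref{eq:pattern}. For the same reason, $\xi_{L\cup L'}(c)=\xi_L(c)\cup\xi_{L'}(c)$ for stable $L,L'$. Taking finite unions of rows gives the eighteen families of \cite{GG13}.

A union that can be written without any $\mathsf C_q$ is preserved by $\Gamma'_\infty$. The corresponding space is therefore $\Phi/R_{\Gamma_\infty}$, which is a point, or $\Phi/R_{\Gamma'_\infty}$, which the root map identifies with $X$. Put $\mathsf A_0=\emptyset$. Since $\mathsf T\cup\mathsf A^1_{q+1}\subseteq\mathsf C_q\subseteq\mathsf A^1_\infty$ and $\mathsf A_j^1\subseteq\mathsf A_j$, the next proposition covers all the remaining unions.

\begin{prop}\label{prop:n1}
Let $L=\mathsf C_q\cup\mathsf A^1_l\cup\mathsf A_j$, where $0\le q<l<\infty$ and $0\le j\le l$. Put $p=l-q+1$. Then $M_L\cong\Phi/R_{\Gamma_p}$ if $j=l$, and $M_L\cong\Phi/R_{\Gamma'_p}$ if $j<l$.
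\end{prop}

\begin{proof}
By Proposition \ref{prop:type}, it suffices to decide which transpositions $(s\ \,s+1)$ preserve the sets $L_m$, $m>s$.

Let $s\ge2$. The transposition preserves $\mathsf A^1_l$ and $\mathsf A_j$. The words that it moves out of $\mathsf C_q$ are the words $1^s0u$ with exactly $q$ ones in $u$. Their images begin with $1$ and have $s+q$ ones. So the images lie in $L$ if and only if $s+q\le l$, that is, $s+1\le p$.

Let $s=1$. A word beginning with $10$ lies in $L$ exactly when it has at most $l$ ones. A word beginning with $01$ lies in $L$ exactly when it has at most $j$ ones. So $(1\,2)$ preserves $L$ if and only if $j=l$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{cor:factors}, we only have to identify the spaces $\Phi/R_\Gamma$. The groups $\Gamma_\infty$, $\Gamma'_\infty$ and $\Gamma_1$ give the point, $X$ and $\Phi$. These are realized in $E_1$ by $\mathsf T$, $\mathsf A^1_1$ and $\mathsf C_0$. For $2\le p<\infty$ we have
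\[
\Phi_p=M_{\mathsf C_0\cup\mathsf A_{p-1}},\qquad \Phi_p'=M_{\mathsf C_0\cup\mathsf A^1_{p-1}}.
\]
By Proposition \ref{prop:n1}, these spaces are isomorphic to $\Phi/R_{\Gamma_p}$ and $\Phi/R_{\Gamma'_p}$ respectively.
\end{proof}

\begin{rem}
Let $X$ be the Cantor set. Rosendal and Solecki \cite{RS07} proved that every group homomorphism from $G$ to a separable topological group is continuous. Hence Theorem B also lists all minimal actions of the abstract group $G$ by homeomorphisms of compact metrizable spaces.
\end{rem}

\subsection{Larger hyperspaces}

\begin{prop}\label{prop:sharp}
Let $Y$ be $\Exp(X^2)$ or $\Exp(\Exp(X))$. Then $\Exp(Y)$ has at least $2^{\aleph_0}$ fixed points, and hence at least that many minimal subspaces.
\end{prop}

\begin{proof}
There are finite graphs whose girth and chromatic number are both arbitrarily large \cite{E59}. Let $H_1$ be a triangle, and choose $H_{i+1}$ with girth and chromatic number greater than the number of vertices of $H_i$. Let $i<j$. There is no graph homomorphism $H_j\to H_i$, because of the chromatic numbers. There is none from $H_i$ to $H_j$ either, because its image would be a forest and $H_i$ would be bipartite.

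Placing the vertices of $H_i$ at distinct points of $X$ turns its edge set into an element of $Y$, with edges read as ordered or unordered pairs as appropriate. For nonempty $S\subseteq\N$, let $Z_S\subseteq Y$ be the closure of the set of all such copies of the graphs $H_i$, $i\in S$. It is a fixed point of $\Exp(Y)$.

Take a partition $(A_u)$ indexed by the vertices of $H_j$. For an edge $uv$, let $O_{uv}$ be $A_u\times A_v$ in the first case. In the second case, let it be the set of closed subsets of $A_u\cup A_v$ meeting both atoms. The set $\{y\in Y:y\subseteq\bigcup_{uv}O_{uv}\}$ is clopen. It contains a copy of $H_j$, and any copy of $H_i$ in it gives a homomorphism $H_i\to H_j$. So it meets $Z_S$ if and only if $j\in S$. Thus the sets $Z_S$ are distinct.
\end{proof}

\section{An Open Question}

For closed manifolds of dimension at least $3$ and for the Hilbert cube, Gutman \cite{G08} found the minimal subspaces of the hyperspace of the space of maximal chains of continua. In our setting, Theorem B restricts the isomorphism types of the minimal subspaces of $\Exp(\Phi)$, but it does not locate those subspaces. The examples of Proposition \ref{prop:sharp} lie outside $\Exp(\Phi)$.

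\begin{problem}
Determine the minimal subspaces of $\Exp(\Phi)$. Are there only countably many?
\end{problem}

\begin{thebibliography}{ACBJ04}

\bibitem[ACBJ04]{ACBJ}
P.~A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani and B.~Jonsson.
Using forward reachability analysis for verification of lossy channel systems.
\emph{Form. Methods Syst. Des.}, 25:39--65, 2004.

\bibitem[Dic13]{D13}
L.~E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors.
\emph{Amer. J. Math.}, 35:413--422, 1913.

\bibitem[Erd59]{E59}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem[Fra65]{F65}
C.~Frasnay.
Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes.
\emph{Ann. Inst. Fourier}, 15(2):415--524, 1965.

\bibitem[GG11]{GG13}
E.~Glasner and Y.~Gutman.
Minimal hyperspace actions of homeomorphism groups of h-homogeneous spaces.
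arXiv:1107.1436, 2011. References are to the arXiv version.

\bibitem[GG12]{GG12}
E.~Glasner and Y.~Gutman.
The universal minimal space for groups of homeomorphisms of h-homogeneous spaces.
In \emph{Dynamical Systems and Group Actions}, volume 567 of \emph{Contemp. Math.}, pages 105--118. Amer. Math. Soc., 2012. arXiv:1106.0121.

\bibitem[GW02]{GW02}
E.~Glasner and B.~Weiss.
Minimal actions of the group $\mathbb S(\mathbb Z)$ of permutations of the integers.
\emph{Geom. Funct. Anal.}, 12(5):964--988, 2002.

\bibitem[GW03]{GW03}
E.~Glasner and B.~Weiss.
The universal minimal system for the group of homeomorphisms of the Cantor set.
\emph{Fund. Math.}, 176(3):277--289, 2003.

\bibitem[Gut08]{G08}
Y.~Gutman.
Minimal actions of homeomorphism groups.
\emph{Fund. Math.}, 198(3):191--215, 2008.

\bibitem[RS07]{RS07}
C.~Rosendal and S.~Solecki.
Automatic continuity of homomorphisms and fixed points on metric compacta.
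\emph{Israel J. Math.}, 162:349--371, 2007.

\bibitem[Tsa12]{T12}
T.~Tsankov.
The minimal flows of $S_\infty$.
Lecture at the Second Workshop on Homogeneous Structures, Prague, July 2012.

\bibitem[Usp00]{U00}
V.~Uspenskij.
On universal minimal compact $G$-spaces.
\emph{Topology Proc.}, 25:301--308, 2000.

\bibitem[Usp09]{U09}
V.~Uspenskij.
On extremely amenable groups of homeomorphisms.
\emph{Topology Proc.}, 33:1--12, 2009.

\end{thebibliography}

\end{document}
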